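\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\title{Matching sparse inhomogeneous random graphs at Otter's threshold\\ via iterated degree profiles}
\author{Claude}
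\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Otter's threshold for random graph matching can be reached when the edge probabilities are inhomogeneous and completely unknown. Suppose that every edge correlation is at least a constant $\rho$ whose square exceeds Otter's constant $\alpha\approx0.338$, and that every vertex has expected degree at least $(1+\eps)\log n$ in the intersection graph. Suppose also that the graphs are sparse: each edge probability is at most $\Delta^{-10\log^* n}$, where $\Delta$ is the largest expected degree. Then a deterministic algorithm, given only the two graphs, recovers the vertex correspondence exactly in time $n^{2+o(1)}$ with high probability. Already for Erd\H{o}s--R\'enyi graphs, the degree condition is information-theoretically sharp and the correlation condition is the conjectured computational threshold. A variant recovers most of the correspondence when the degrees are large constants.
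\end{abstract}

\section{Introduction}

This paper asks how much correlation is needed to match two sparse random graphs efficiently when their edge probabilities are unknown. We use the model of Ding, Fei and Wang \cite{DFW}, parametrized by its smallest correlation.

\begin{definition}\label{def:model}
Two random simple graphs $G,H$ on $[n]$ are \emph{$\rho$-correlated} if the following hold.
\begin{itemize}[itemsep=0pt]
\item (Independence). The pairs $(G_{ij},H_{ij})$, $i<j$, are independent.
\item (Edge probabilities). $\PP[G_{ij}=1]=\PP[H_{ij}=1]=p_{ij}$, for a symmetric matrix $(p_{ij})$ with zero diagonal.
\item (Edge correlations). The numbers $q_{ij}=\PP[G_{ij}=H_{ij}=1]$ satisfy $q_{ij}\ge p_{ij}^2+\rho p_{ij}(1-p_{ij})$.
\end{itemize}
Write $d_i=\sum_jp_{ij}$, $\Delta=\max_id_i$ and $p=\max_{i,j}p_{ij}$. The pair is \emph{sparse} if
\begin{equation}\label{eq:sparse}
p\le\Delta^{-10\log^*n},
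\end{equation}
where $\log^*n$ is the number of times the logarithm must be applied to $n$ to reach a value at most $1$.
\end{definition}

Note that $\rho p_{ij}\le q_{ij}\le p_{ij}$. Condition \eqref{eq:sparse} makes short cycles rare. It imposes no block structure, smoothness or expansion, and the degrees need not be comparable.

\begin{example}[Arbitrary kernels]
Every matrix $(p_{ij})$ with $p\le n^{-0.01}$ and $\Delta\le\exp((\log n)^{0.99})$ satisfies \eqref{eq:sparse} for large $n$. Thus graphon and latent space models in this range are covered, conditionally on the latent positions. The kernel may depend on $n$ in any way.
\end{example}

\begin{example}[Block models and Chung--Lu graphs]
A stochastic block model with polylogarithmic degrees satisfies \eqref{eq:sparse} if each community has at least $\exp((\log\log n)^2)$ vertices. So does a Chung--Lu graph with weights in $[1,n^{1/(40\log^*n)}]$.
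\end{example}

Let $\alpha\approx0.338$ be Otter's constant: there are $\alpha^{-(1+o(1))k}$ unlabeled rooted trees with $k$ edges \cite{Otter}. For a permutation $\pi$ of $[n]$, let $H^\pi$ be $H$ with each vertex $i$ renamed $\pi(i)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\rho\in(\sqrt\alpha,1]$ and $\eps\in(0,1)$. Let $(G,H)$ be $\rho$-correlated and sparse, and assume that
\begin{equation}\label{eq:degree}
\sum_jq_{ij}\ge(1+\eps)\log n\qquad\text{for all }i\in[n].
\end{equation}
Then, with probability $1-O(n^{-\eps/8})$, for every $\pi$ Algorithm~\ref{alg:main} on input $(G,H^\pi)$ returns $\pi$ in time $n^{2+o(1)}$.
\end{theorem}

The algorithm is not told $\rho$, $\eps$ or anything about $(p_{ij})$ and $(q_{ij})$. In terms of the noise level $\delta=\max_{i,j}\PP[H_{ij}=0\mid G_{ij}=1]$, it tolerates every constant $\delta<1-\sqrt\alpha\approx0.418$. The algorithm of \cite{DFW} needs $\delta=O(\log^{-2}n)$ and degrees $\Omega(\log^2n)$.

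The same method works down to bounded degrees, where exact recovery is no longer possible.

\begin{theorem}\label{thm:partial}
Fix $\rho\in(\sqrt\alpha,1]$ and $\eps\in(0,1)$. There are a constant $d_0$ and a polynomial-time algorithm, the latter depending only on $\eps$, with the following property. Let $(G,H)$ be $\rho$-correlated, with
\[
d:=\min_id_i\ge d_0,\qquad \Delta\le\min\{d,\log n\}^{1/\eps},\qquad p\le n^{-\eps}.
\]
On input $(G,H^\pi)$, the algorithm returns a list of pairs. With probability $1-o(1)$ all of them have the form $(i,\pi(i))$, and each pair $(i,\pi(i))$ is listed with probability at least $1-e^{-d/30}-o(1)$.
\end{theorem}

\begin{remark}[Sharpness]
The class in Theorem~\ref{thm:main} contains the sparse Erd\H{o}s--R\'enyi model. There, exact recovery is impossible if the sums in \eqref{eq:degree} equal $(1-\eps)\log n$ \cite{CK,WXY}. For $\rho^2<\alpha$, correlation between the local limit trees cannot be detected reliably at any depth \cite{GMS}, and low-degree polynomials fail to detect correlation between the graphs \cite{DDL}. That all polynomial-time algorithms fail in this range is a conjecture. If it holds, Erd\H{o}s--R\'enyi graphs have the largest computational threshold among all the models covered here, even when the model is unknown.
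\end{remark}

\begin{remark}[Scope]
The theorem of \cite{DFW} allows all edge probabilities bounded away from $1$, and ours does not. Reaching Otter's threshold without \eqref{eq:sparse}, for example in the presence of small dense clusters or vertices of polynomial degree, is left open. Our results are asymptotic, and the parameters below are not meant for practical values of $n$.
\end{remark}

\subsection{Backgrounds and related works}

For Erd\H{o}s--R\'enyi graphs, degree profiles were introduced by Ding, Ma, Wu and Xu \cite{DMWX}. Mao, Rudelson and Tikhomirov \cite{MRT} reached a small constant noise level by using degrees in deep neighborhoods. The threshold $\sqrt\alpha$ was reached by Mao, Wu, Xu and Yu \cite{MWXY} for exact recovery, and by Ganassali, Massouli\'e and Semerjian \cite{GMS} for partial recovery at large constant degree. Cheng, Wang and Ying \cite{CWY1,CWY2} have since given near-quadratic algorithms based on local tree tests. When the degrees are polynomial in $n$, any constant correlation suffices \cite{DL}.

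Beyond the homogeneous model, Yang, Shin and Chung \cite{YSC} treated block models at constant correlation, and Chai and R\'acz \cite{CR} reached Otter's threshold for two balanced communities. R\'acz and Sridhar \cite{RS} gave information-theoretic guarantees for inhomogeneous graphs. Huang, Jiao, Li and Li \cite{HJLL} handled dense geometric graphs at any constant correlation, and they list nonuniform edge probabilities as a direction for future work.

Ding, Fei and Wang \cite{DFW} proposed looking for algorithms that rely on as few model assumptions as possible. They suggested that the constant-correlation results of \cite{GMS,MWXY,DL} might survive with unknown, inhomogeneous edge probabilities. Theorems~\ref{thm:main} and~\ref{thm:partial} prove this for sparse graphs, with no loss in the constant.

\subsection{Comparison with degree profiles and tree counting}

\underline{Counting dimensions.} The statistics in \cite{MWXY} are counts of trees in the centered adjacency matrix, and \cite{GMS} diagonalizes the likelihood ratio in a basis indexed by trees. In both, a tree with $k$ edges gives a statistic with correlation $\rho^k$, and different trees give orthogonal statistics. We take from these works the idea of indexing statistics by trees. However, we can neither center nor orthogonalize, because a single sample does not determine $(p_{ij})$. Instead we use that \emph{every} polynomial $g$ of degree at most $K$ satisfies $\E[g(G)g(H)]\ge\rho^K\E[g(G)^2]$, whatever the edge probabilities are. It then suffices to have a space of about $\alpha^{-K}$ such statistics that is nondegenerate in every model.

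\underline{Iterating the profile.} Uncentered tree counts are unsuitable, since their means are huge and rare vertices can dominate their variances. In \cite{DFW}, a degree is replaced by its square root and wrapped around a circle. This removes both the unknown scale and the unknown location. We apply that operation repeatedly: we sum the current statistics over the children of a vertex, take square roots, wrap them around a long circle, and form monomials. A slowly varying weight suppresses vertices near the point where the circle is cut. The resulting statistics are bounded. Our main technical result, Proposition~\ref{prop:poly}, shows that they are nevertheless close to polynomials of the right degree.

\underline{Self-normalization.} We compare the profiles of two sets of children with a version of Hotelling's statistic \cite{Hotelling}. It is invariant under changes of basis, so no orthogonal basis is needed. For independent trees it is rarely much smaller than the dimension, even if the trees have different laws. Correlation lowers it by a relative amount of order $\rho^K$.

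\underline{From trees to graphs.} The remaining steps use known ideas. We amplify the test by requiring several disjoint similar branches, as in \cite{GM}, and we finish by percolation \cite{YG}. The full strength of \eqref{eq:sparse} is used only to couple neighborhoods with trees. For large $n$, Algorithm~\ref{alg:main} compares neighborhoods of radius at most $3\log^*n+2$.

\subsection{Notations}

We write $|x|$ for the Euclidean norm, $\|X\|_q$ for the $L^q$-norm of a random variable, and $\preceq$ for the positive semidefinite order. For $z\in\R$, its positive part is $z_+$, its fractional part is $\{z\}$, and its distance to the nearest integer is $\langle z\rangle$. For a polynomial $Q$, the sum of the absolute values of its coefficients is $[Q]$. The number of edges of a tree $\tau$ is $|\tau|$, and $\bullet$ is the one-vertex tree. The \emph{child subtrees} of a rooted tree are the subtrees rooted at the children of its root.

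\section{Algorithm for Graph Matching}

\subsection{The Profiles and the Similarity Test}

The construction depends on a large number $N$, called the \emph{scale}. Set
\[
K=\lceil(\log\log N)^2\rceil,\qquad h=3\log^*N,\qquad L=\lceil e^{K^4}\rceil,\qquad D=e^{\sqrt{\log N}}.
\]
Let $\cT_t$ be the set of unlabeled rooted trees with height at most $t$ and at most $K$ edges, and let $M=|\cT_h|\le4^K$. Since $h\log K=o(\log\log N)$, as $N\to\infty$ we have
\begin{equation}\label{eq:sizes}
2(2K)^h\le\log N,\qquad \log^3N\le L,\qquad e^{hK^3}\le\sqrt L,\qquad L^{(10K)^h}=D^{o(1)}.
\end{equation}
In particular $M$, $e^{K^3}$ and $L^h$ are all $D^{o(1)}$. The restriction on the height costs nothing at the exponential scale.

\begin{lemma}\label{lem:count}
We have $M\ge\alpha^{-(1-o(1))K}$. Hence, for fixed $\rho>\sqrt\alpha$, the quantity $\rho^{2K}M$ grows faster than every power of $\log N$.
\end{lemma}

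\begin{proof}
Let $e^{k\lambda(k,t)}$ be the number of unlabeled rooted trees with height at most $t$ and at most $k$ edges, so that $0\le\lambda\le\log4$. Put $k'=\lceil\log^2k\rceil$ and $j=\lfloor k/(k'+1)\rfloor$. Attaching a multiset of $j$ smaller trees to a root gives $e^{k\lambda(k,t)}\ge e^{jk'\lambda(k',t-1)}/j!$. Therefore
\[
\lambda(k,t)\ge\lambda(k',t-1)-O(1/\log k).
\]
Apply this repeatedly, starting from $(K,h)$, until the first argument is at most $\log^*N$. Two steps replace a large $k$ by at most $\log k$, so there are at most $2\log^*N$ steps. The errors sum to $O(1/\log\log^*N)$. At the end the height restriction is void, while the first argument still tends to infinity. Otter's theorem gives $\lambda(K,h)\ge\log(1/\alpha)-o(1)$.
\end{proof}

Fix \emph{offsets} $\theta=(\theta_1,\dots,\theta_h)\in\{0,\frac1L,\dots,\frac{L-1}L\}^h$, and define two cutoff functions
\[
\psi(x)=(2x-1)_+,\qquad \chi(z)=\exp\big(-(L-L^2\langle z\rangle)_+\big).
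\]
Thus $\log\chi$ is $L^2$-Lipschitz, and $\chi(z)=1$ when $\langle z\rangle\ge1/L$.

\begin{definition}[Profiles]\label{def:profile}
The level-$t$ \emph{profile} of a rooted tree $T$ is a vector $f_t(T)=(f_{t,\tau}(T))_{\tau\in\cT_t}$. At level $0$, set $f_{0,\bullet}=a_0=1$. For $1\le t\le h$, let $T_1,\dots,T_m$ be the child subtrees of $T$, and for $\sigma\in\cT_{t-1}$ put
\[
S_\sigma=\sum_{i=1}^mf_{t-1,\sigma}(T_i),\qquad z_\sigma=\frac{\sqrt{S_\sigma}}{L^4}+\theta_t,\qquad y_\sigma=1+\{z_\sigma\}.
\]
For $\tau\in\cT_t$ with child subtrees $\tau_1,\dots,\tau_j$, write $y^\tau=y_{\tau_1}\cdots y_{\tau_j}$. Define
\[
a_t(T)=\psi\Big(\frac{S_\bullet}{m+D}\Big)\prod_{\sigma\in\cT_{t-1}}\chi(z_\sigma),\qquad f_{t,\tau}(T)=a_t(T)\,y^\tau .
\]
\end{definition}

Distinct trees $\tau$ give distinct monomials $y^\tau$, each of degree at most $K$. We always have
\begin{equation}\label{eq:bounded}
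0\le a_t=f_{t,\bullet}\le1,\qquad a_t\le f_{t,\tau}\le2^Ka_t .
\end{equation}

\begin{definition}[Similarity]\label{def:similar}
Let $T$ and $T'$ have child subtrees $T_1,\dots,T_m$ and $T'_1,\dots,T'_{m'}$. Put
\[
Z=\sum_if_h(T_i)-\sum_jf_h(T'_j),\qquad V=\sum_if_h(T_i)f_h(T_i)^\top+\sum_jf_h(T'_j)f_h(T'_j)^\top .
\]
The two trees are \emph{$N$-similar} if, for at least one choice of $\theta$,
\begin{equation}\label{eq:test}
m+m'\ge D,\qquad V\succeq D^{-1/10}(m+m')I,\qquad Z^\top V^{-1}Z\le M-\sqrt M\log N .
\end{equation}
\end{definition}

Similarity depends only on the first $h+1$ generations of the two trees.

\subsection{The Algorithm}

For an edge $uw$ of $G$, the \emph{branch} $G_{u\to w}$ is the rooted tree of non-backtracking walks that start at $w$ and do not take their first step to $u$. Branches of $H$ are defined in the same way. Let $r=\lceil4\log n/\log\log n\rceil$.

\begin{algorithm}[H]
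\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\caption{Matching by iterated degree profiles}\label{alg:main}
\Input{Graphs $G$ and $H$ on $[n]$}
\Output{A permutation of $[n]$, or ``error''}
Start with an empty list $\mathcal L$\;
\For{each power of two $N$ with $\log n\le N\le32\max_i\deg_G(i)$}{
Add to $\mathcal L$ each pair $(u,v)$ with $\deg_G(u),\deg_H(v)\le N$ for which there are distinct $G$-neighbors $w_1,\dots,w_r$ of $u$ and distinct $H$-neighbors $x_1,\dots,x_r$ of $v$ such that $G_{u\to w_i}$ and $H_{v\to x_i}$ are $N$-similar for every $i$\;
}
\While{some $(u,v)\notin\mathcal L$ has $G_{uw}=H_{vx}=1$ for at least $r$ pairs $(w,x)\in\mathcal L$}{
Add $(u,v)$ to $\mathcal L$\;
}
Return the permutation whose graph is $\mathcal L$, or ``error'' if there is none\;
\end{algorithm}

We call the two loops the \emph{testing stage} and the \emph{percolation stage}.

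\subsection{Time Complexity}\label{sec:time}

We count arithmetic operations and evaluations of elementary functions at unit cost. Since $\Delta\le np$, condition \eqref{eq:sparse} gives $\Delta=n^{o(1)}$. Suppose that all degrees are at most $8\Delta$. There are $n^{o(1)}$ choices of $(N,\theta)$, and $M=n^{o(1)}$.

For each choice, the level-$t$ profile of $G_{u\to w}$ is computed from the level-$(t-1)$ profiles of the branches $G_{w\to x}$ with $x\ne u$. All profiles therefore take time $n^{1+o(1)}$. For each pair $(u,v)$ we run $O(\Delta^2)$ tests and solve one bipartite matching problem on $O(\Delta)$ vertices. In the percolation stage we keep a counter for each pair, and each insertion updates $O(\Delta^2)$ counters. The total time is $n^{2+o(1)}$.

\subsection{Pre-Analysis of the Algorithm}

The algorithm commutes with relabelings of $H$, so we take $\pi$ to be the identity. Most of the analysis takes place on the following trees.

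\begin{definition}[Ideal trees]
Fix $w\in[n]$. Consider the tree of all finite sequences $(w_0,\dots,w_s)$ in $[n]$ with $w_0=w$, rooted at $(w)$. Give the edge from $(w_0,\dots,w_{s-1})$ to $(w_0,\dots,w_s)$ a \emph{mark} distributed as $(G_{w_{s-1}w_s},H_{w_{s-1}w_s})$, independently over edges. Let $\mathbf T_w$ be the component of the root formed by the edges whose mark has first coordinate $1$. Define $\mathbf T'_w$ from the second coordinates.
\end{definition}

The trees $\mathbf T_w$ and $\mathbf T'_w$ have the same law. Call a set $B\subset[n]$ \emph{$N$-closed} if every $w\in B$ satisfies
\[
d_w\ge D^2\qquad\text{and}\qquad\sum_{x\notin B}p_{wx}\le d_w/D .
\]
In the next two lemmas, and in Sections~\ref{sec:fake} and~\ref{sec:true}, asymptotics refer to $N\to\infty$. They are uniform in $n$, the edge distributions, the labels and the offsets.

\begin{lemma}[Fake pair]\label{lem:fake}
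Let $N$ be large and $p\le1/N$. For all $w,x\in[n]$, independent copies of $\mathbf T_w$ and $\mathbf T_x$ are $N$-similar with probability at most $N^{-5}$.
\end{lemma}

\begin{lemma}[True pair]\label{lem:true}
Fix $\rho>\sqrt\alpha$, and let $p\le1/N$. If $w$ belongs to an $N$-closed set, then $\mathbf T_w$ and $\mathbf T'_w$ are $N$-similar with probability $1-o(1)$.
\end{lemma}

The link to the graphs is a breadth-first coupling, proved in Appendix~\ref{app:coupling}.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $U\subset[n]$ have one or two elements, let $k,\ell\ge1$, and put $\Delta_+=\max\{\Delta,\log n\}$. The pair $(G,H)$ can be coupled with independent pairs $(\mathbf T_u,\mathbf T'_u)$, $u\in U$, so that the following holds outside an event of probability at most
\[
2n^{-7}+\big(32p(16\Delta_+)^{2\ell}\big)^k .
\]
For each $u\in U$, all but at most $3k$ labels $w$ have these two properties:
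\begin{itemize}[itemsep=0pt]
\item $(G_{uw},H_{uw})$ equals the mark of the edge from $(u)$ to $(u,w)$;
\item if $G_{uw}=1$, then $G_{u\to w}$ agrees for $\ell-1$ generations with the subtree of $\mathbf T_u$ at $(u,w)$, and likewise for $H$ and $\mathbf T'_u$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:degree}, all $d_i\ge\log n$. By Chernoff's bound, with probability $1-O(n^{-1/8})$ every vertex $i$ has degree at most $8d_i$ in both graphs, and $G$ has maximum degree at least $\Delta/2$. Call this event $\mathcal D$. On $\mathcal D$, the time bound of Section~\ref{sec:time} applies. The scales used then include all powers of two in $[\log n,16\Delta]$, and none exceeds $256\Delta$. All scales up to $256\Delta$ satisfy $p\le1/N$ and $h\le3\log^*n$.

We use Lemma~\ref{lem:coupling} with $\ell=3\log^*n+2$ and $k=\lfloor r/12\rfloor$. By \eqref{eq:sparse}, $32p(16\Delta)^{2\ell}\le\Delta^{-3\log^*n}$ for large $n$. Since $\Delta\ge\log n$, the coupling fails with probability $O(n^{-7})$.

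\emph{No fake pair is listed.} Fix $u\ne v$ and a scale $N\in[\log n,256\Delta]$. Suppose that the coupling for $U=\{u,v\}$ succeeds and that $(u,v)$ passes at this scale. Then the roots of $\mathbf T_u$ and $\mathbf T'_v$ have at most $N+3k\le2N$ children each. They also have $r'=\lceil r/2\rceil\le r-6k$ disjoint pairs of similar child subtrees. Given the marks at the roots, all child subtrees are independent. By Lemma~\ref{lem:fake}, the probability is at most
\[
(4N^2\cdot N^{-5})^{r'}\le N^{-r}\le n^{-4}.
\]
Moreover, the probability that $G_{uw}=H_{vw}=1$ for $r$ vertices $w$ is at most $(p\Delta)^r\le n^{-4}$. A union bound shows that on $\mathcal D$, outside an event of probability $O(n^{-1})$, neither stage lists a fake pair.

\emph{True pairs in the testing stage.} For $u\in[n]$, let $N_u$ be the power of two in $[8d_u,16d_u)$. Suppose that $u$ lies in an $N_u$-closed set $B$. In the ideal pair rooted at $u$, count the labels $w\in B$ that have mark $(1,1)$ and whose two subtrees are $N_u$-similar. This count is a sum of independent Bernoulli variables. By Lemma~\ref{lem:true} and $d_u\le\rho^{-1}\sum_wq_{uw}$, its mean is at least
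\[
(1-o(1))\Big(\sum_wq_{uw}-d_u/D\Big)\ge(1+\eps/2)\log n .
\]
As $r=o(\log n)$, Chernoff's bound shows that the count is less than $2r$ with probability at most $n^{-1-\eps/3}$. The coupling for $U=\{u\}$ loses at most $3k\le r$ labels. So on $\mathcal D$, outside an event of probability $O(n^{-1-\eps/3})$, the pair $(u,u)$ is listed.

\emph{All true pairs are listed.} At scale $N_u$ we have $D=d_u^{o(1)}$. If $d_u\le\log^4n$, then $[n]$ is $N_u$-closed, and the previous paragraph applies. We order the remaining vertices deterministically. Start with $B=\{u:d_u>\log^4n\}$ and remove one vertex at a time, as follows.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If some $u\in B$ has $\sum_{x\notin B}p_{ux}\ge\log^2n$, remove such a vertex. With probability at least $1-n^{-3}$ there are at least $r$ vertices $x\notin B$ with $G_{ux}=H_{ux}=1$. In that case the percolation stage lists $(u,u)$ once the true pairs outside $B$ are listed.
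\item Otherwise, remove a vertex $u\in B$ with the smallest $d_u$. Every $w\in B$ has $d_w\ge d_u\ge D^2$ and $\sum_{x\notin B}p_{wx}\le\sqrt{d_u}\le d_w/D$. Thus $B$ is $N_u$-closed, and the previous paragraph applies to $u$.
\end{enumerate}
A union bound over $u$, followed by induction along this order, completes the proof.
\end{proof}

\section{Fake Pairs}\label{sec:fake}

We first replace the random matrix $V$ in the test by its mean, and then bound a lower tail.

\subsection{Concentration of the Normalization}

Fix $\theta$. In this subsection, $(T,T')$ is either a pair of independent copies of $\mathbf T_w$ and $\mathbf T_x$, or the correlated pair $(\mathbf T_w,\mathbf T'_w)$. In the notation of Definition~\ref{def:similar}, let $\bar m=\E[m+m']$ and $\bar V=\E V$.

\begin{lemma}\label{lem:V}
If $\bar m\ge D/2$, then with probability at least $1-N^{-7}$,
\begin{equation}\label{eq:V}
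|m+m'-\bar m|\le\bar mD^{-1/4}\qquad\text{and}\qquad\|V-\bar V\|_{\mathrm{op}}\le\bar mD^{-1/4}.
\end{equation}
Suppose also that $\bar V\succeq\frac12\bar mD^{-1/10}I$, and put $W=\bar V^{-1/2}Z$. Then \eqref{eq:V} implies
\begin{equation}\label{eq:W}
Z^\top V^{-1}Z=(1+o(1/M))\,|W|^2 .
\end{equation}
Moreover, $|\bar V^{-1/2}f_h|\le D^{-1/3}$ for every possible value of the profile $f_h$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounded}, $m+m'$ and each entry of $V$ are sums of independent terms of size $D^{o(1)}$, with total variance at most $D^{o(1)}\bar m$. By Bernstein's inequality, each deviates from its mean by more than $\bar mD^{-1/3}$ with probability at most $\exp(-D^{1/4})$. Since $M=D^{o(1)}$, a union bound gives \eqref{eq:V}.

Under the extra assumption, \eqref{eq:V} gives $(1-2D^{-3/20})\bar V\preceq V\preceq(1+2D^{-3/20})\bar V$, and \eqref{eq:W} follows. Finally, $\bar V\succeq\frac14D^{9/10}I$ and $|f_h|=D^{o(1)}$ at most.
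\end{proof}

\subsection{Proof of Lemma~\ref{lem:fake}}

There are $L^h\le D$ choices of offsets. It therefore suffices to show that, for fixed $\theta$, the test \eqref{eq:test} passes with probability $O(N^{-7})$.

If $\bar m<D/2$, the first condition in \eqref{eq:test} holds with probability at most $e^{-D/6}$. If $\bar m\ge D/2$ and $\bar V$ has an eigenvalue below $\frac12\bar mD^{-1/10}$, then the second condition fails whenever \eqref{eq:V} holds. In the remaining case, by Lemma~\ref{lem:V}, it is enough to prove that
\begin{equation}\label{eq:lower}
\PP\big[|W|^2\le M-\sqrt M\log N+1\big]=O\big(e^{-(\log N)^2/4}\big).
\end{equation}

Write $W=\sum_i\xi_i$, with one term for each of the $2n$ potential children of the two roots. These terms are independent, $|\xi_i|\le D^{-1/3}$, and $\sum_i\E[\xi_i\xi_i^\top]=I$. Each is nonzero with probability at most $p$. By Cauchy--Schwarz,
\[
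\sum_i\Var(s\cdot\xi_i)\ge(1-p)|s|^2\qquad\text{for all }s\in\R^M .
\]
The mean of $W$ is unknown, but it does not affect the modulus of the characteristic function. If $\xi_i^*$ is an independent copy of $\xi_i$, then $\cos x\le1-x^2/2+x^4/24$ gives
\[
|\E e^{\mathrm i s\cdot\xi_i}|^2=\E\cos\big(s\cdot(\xi_i-\xi_i^*)\big)\le1-\Var(s\cdot\xi_i)\big(1-D^{-2/3}|s|^2/3\big).
\]
Multiplying over $i$, we obtain $|\E e^{\mathrm i s\cdot W}|\le\exp(-(1-1/M)|s|^2/2)$ whenever $|s|^2\le10M$.

Let $g$ be a standard Gaussian vector in $\R^M$, independent of $W$. Let $t=\log N/\sqrt M$, which is at most $1$ by Lemma~\ref{lem:count}. Since $\PP[|g|^2>10M]\le e^{-M}$,
\[
\E e^{-t|W|^2/2}=\E e^{\mathrm i\sqrt t\,g\cdot W}\le\big(1+t(1-1/M)\big)^{-M/2}+e^{-M}=O\big(e^{-Mt/2+Mt^2/4}\big).
\]
Markov's inequality now yields \eqref{eq:lower}. \qed

\section{True Pairs}\label{sec:true}

Throughout this section $p\le1/N$. By a \emph{polynomial in the edges} of $\mathbf T_w$ we mean a polynomial in the first coordinates of the marks. These are independent Bernoulli variables. Marks of edges outside the component of the root may be used.

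\subsection{Approximation by Polynomials}

For $0\le t\le h$ set
\[
\nu_t=2(2K)^{h-t},\qquad \eta_t=e^{tK^3}/L,\qquad \kappa_t=L^{-(10K)^t}.
\]
By \eqref{eq:sizes}, $2\le\nu_t\le\log N$, $1/L\le\eta_t\le L^{-1/2}$ and $\kappa_t=D^{-o(1)}$.

\begin{proposition}\label{prop:poly}
Fix $\theta$, a label $w$ and a level $0\le t\le h$. Write $f=f_t(\mathbf T_w)$. For large $N$ the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item There are polynomials $\tilde f_\tau$, $\tau\in\cT_t$, in the edges of $\mathbf T_w$, with $\deg\tilde f_\tau\le|\tau|$, such that
\[
\|c\cdot f-c\cdot\tilde f\|_{\nu_t}\le\eta_t\big(\|c\cdot f\|_2+\kappa_t|c|\big)\qquad\text{for all }c\in\R^{\cT_t}.
\]
\item If $\E a_t(\mathbf T_w)\ge1/8$, then $\|c\cdot f\|_2\ge\kappa_t|c|$ for all $c\in\R^{\cT_t}$.
\end{enumerate}
\end{proposition}

The coordinates of $f$ can be nearly linearly dependent, so it matters that the error in (a) is relative to each linear combination.

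We first record a consequence of (b). For a label $w$ put
\begin{equation}\label{eq:A}
A=\sum_xp_{wx}\E\big[f_t(\mathbf T_x)f_t(\mathbf T_x)^\top\big],\qquad b_x(c)=\|c\cdot f_t(\mathbf T_x)\|_2+\kappa_t|c| .
\end{equation}
Suppose that (b) holds at level $t$ for all labels, and that $\sum_xp_{wx}\E a_t(\mathbf T_x)\ge d_w/4$. The labels $x$ with $\E a_t(\mathbf T_x)\ge1/8$ then contribute at least $d_w/8$ to $\sum_xp_{wx}$. Hence
\begin{equation}\label{eq:mixture}
A\succeq\tfrac18\kappa_t^2d_wI\qquad\text{and}\qquad\sum_xp_{wx}b_x(c)^2\le2c^\top Ac+2d_w\kappa_t^2|c|^2\le18\,c^\top Ac .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
We use induction on $t$. The case $t=0$ is trivial, and all implied constants in the inductive step are independent of $t$.

Let $d=d_w$ and $a=a_t(\mathbf T_w)$. For $x\in[n]$, let $I_x$ indicate that the root has a child labeled $x$. Let $F_x$ be the level-$(t-1)$ profile of the tree grown from $(w,x)$, and let $\tilde F_x$ be its approximation from the induction hypothesis. The variables $I_x$ and the pairs $(F_x,\tilde F_x)$ are all independent. In the notation of Definition~\ref{def:profile},
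\[
m=\sum_xI_x,\qquad S=\sum_xI_xF_x .
\]
Put $s=\E S$.

\medskip\noindent\emph{Step 1: negligible weights.} Suppose that
\begin{equation}\label{eq:negligible}
\PP[a>3D^{-1/4}]\le e^{-L}.
\end{equation}
Then $\|c\cdot f\|_{\nu_t}\le2^K\sqrt M\,(3D^{-1/4}+e^{-L/\nu_t})|c|\le\eta_t\kappa_t|c|$. So (a) holds with $\tilde f=0$, and (b) is vacuous.

This settles the case $s_\bullet<(d+D)/4$. Indeed, Bernstein's inequality then gives $S_\bullet\le0.3(d+D)$ and $m+D\ge0.9(d+D)$ with probability $1-e^{-\Omega(D)}$, and these inequalities force $a=0$.

Assume from now on that $s_\bullet\ge(d+D)/4$. By \eqref{eq:bounded}, this implies $d\ge D/3$ and $d/4\le s_\sigma\le2^Kd$ for all $\sigma$. Let $\bar z,\bar y,\bar a$ be the deterministic values of $z,y,a$ obtained by substituting $(s,d)$ for $(S,m)$. Let $\mathcal E$ be the event that $|m-d|$ and all $|S_\sigma-s_\sigma|$ are at most $L\sqrt d/2$. Bernstein's inequality gives $\PP[\mathcal E^c]\le e^{-L}$. On $\mathcal E$,
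\begin{equation}\label{eq:z}
|\sqrt{S_\sigma}-\sqrt{s_\sigma}|\le L,\qquad |z_\sigma-\bar z_\sigma|\le L^{-3},\qquad
\Big|\frac{S_\bullet}{m+D}-\frac{s_\bullet}{d+D}\Big|\le\frac L{\sqrt d}.
\end{equation}
The Lipschitz bounds for $\psi$ and $\log\chi$ now give
\begin{equation}\label{eq:a}
|a-\bar a|\le\frac{2M}L\,\bar a+D^{-1/3}\qquad\text{on }\mathcal E .
\end{equation}
If $\bar a\le D^{-1/4}$, then \eqref{eq:negligible} holds. We may therefore also assume that $\bar a>D^{-1/4}$.

\medskip\noindent\emph{Step 2: standardizing the sums.} Take $A$ and $b_x$ from \eqref{eq:A} at level $t-1$, so that \eqref{eq:mixture} applies. The covariance matrix $\Sigma$ of $S$ satisfies
\[
\Sigma\succeq(1-p)A\succeq A/2\succeq\tfrac1{16}\kappa_{t-1}^2d\,I .
\]
Define
\[
\tilde S=s+\sum_x\big(I_x\tilde F_x-\E[I_x\tilde F_x]\big),\qquad
\zeta=\Sigma^{-1/2}(S-s),\qquad \tilde\zeta=\Sigma^{-1/2}(\tilde S-s).
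\]
Each $\tilde S_\sigma$ is a polynomial in the edges of degree at most $|\sigma|+1$. The vector $\zeta$ has identity covariance, and it is a sum of independent centered vectors of norm at most $D^{-1/3}$.

Let $v$ be a column of $\Sigma^{-1/2}$. Then $|v|\le D^{-1/2+o(1)}$, so $b_x(v)\le1$. Also $v^\top Av\le2$, so \eqref{eq:mixture} gives $\sum_xp_{wx}b_x(v)^q\le36$ for every $q\ge2$. By the induction hypothesis,
\[
\sum_x\E\big|I_x\,v\cdot(F_x-\tilde F_x)\big|^q\le36\,\eta_{t-1}^q\qquad\text{for }2\le q\le\nu_{t-1}.
\]
Rosenthal's inequality therefore gives, for each coordinate $\sigma$,
\begin{equation}\label{eq:moments}
\|\zeta_\sigma\|_{\nu_{t-1}}=O(\nu_{t-1}),\qquad\|\zeta_\sigma-\tilde\zeta_\sigma\|_{\nu_{t-1}}=O(\nu_{t-1}\eta_{t-1}).
\end{equation}

Let $Q$ be any polynomial of degree at most $K$ on $\R^{\cT_{t-1}}$. We have $\nu_{t-1}=2K\nu_t$ and $\log\nu_{t-1}=O(K)$. Apply H\"older's inequality and \eqref{eq:moments} to each monomial, changing one factor at a time for the second bound. This gives
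\begin{equation}\label{eq:Qupper}
\|Q(\zeta)\|_{2\nu_t}\le e^{O(K^2)}[Q],\qquad\|Q(\zeta)-Q(\tilde\zeta)\|_{\nu_t}\le e^{O(K^2)}\eta_{t-1}[Q].
\end{equation}
In the other direction, Lemma~\ref{lem:nondeg} with $\delta=D^{-1/3}$ gives
\begin{equation}\label{eq:Qlower}
\|Q(\zeta)\|_2\ge e^{-O(K^2)}[Q].
\end{equation}

\medskip\noindent\emph{Step 3: linearizing the profile.} For each $\sigma$ we have $\chi(\bar z_\sigma)\ge\bar a>e^{-L/2}$, so $\langle\bar z_\sigma\rangle>1/(2L)$. By \eqref{eq:z}, on $\mathcal E$ no integer lies between $z_\sigma$ and $\bar z_\sigma$. On this event, therefore,
\[
y_\sigma-\bar y_\sigma=\frac{\sqrt{S_\sigma}-\sqrt{s_\sigma}}{L^4}
=\frac{S_\sigma-s_\sigma}{2L^4\sqrt{s_\sigma}}-\frac{(\sqrt{S_\sigma}-\sqrt{s_\sigma})^2}{2L^4\sqrt{s_\sigma}} .
\]
Put $R=\operatorname{diag}\big(1/(2L^4\sqrt{s_\sigma})\big)\Sigma^{1/2}$. On $\mathcal E$, each coordinate of $y-(\bar y+R\zeta)$ is then at most $d^{-1/2}$ in absolute value.

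We can now define the approximation:
\[
\tilde y=\bar y+R\tilde\zeta,\qquad \tilde f_\tau=\bar a\,\tilde y^\tau .
\]
The coordinate $\tilde y_\sigma$ is an affine function of $\tilde S_\sigma$ alone. If $\tau$ has child subtrees $\tau_1,\dots,\tau_j$, it follows that
\[
\deg\tilde f_\tau\le\sum_i(|\tau_i|+1)=|\tau| .
\]

\medskip\noindent\emph{Step 4: proof of (a).} Fix $c$, and let $P(y)=\sum_\tau c_\tau y^\tau$ and $Q(u)=P(\bar y+Ru)$. Then $c\cdot f=aP(y)$ and $c\cdot\tilde f=\bar aQ(\tilde\zeta)$. On $\mathcal E$, all coordinates of $y$ and of $\bar y+R\zeta$ lie in $[0,3]$. Step 3 and \eqref{eq:a} thus give, on $\mathcal E$,
\[
|c\cdot f-\bar aQ(\zeta)|\le\frac{2M}L\,\bar a\,|Q(\zeta)|+D^{-1/3+o(1)}|c| .
\]
On $\mathcal E^c$ we use H\"older's inequality, \eqref{eq:bounded}, \eqref{eq:Qupper} and $\PP[\mathcal E^c]^{1/(2\nu_t)}\le1/N$. Altogether,
\begin{equation}\label{eq:close}
\|c\cdot f-\bar aQ(\zeta)\|_{\nu_t}\le\frac{e^{O(K^2)}}L\,\bar a[Q]+D^{-1/4}|c| .
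\end{equation}
Combine this with \eqref{eq:Qlower} and the triangle inequality. Since $L\ge e^{K^4}$, the first error term can be absorbed, leaving
\begin{equation}\label{eq:key}
\bar a[Q]\le e^{O(K^2)}\big(\|c\cdot f\|_2+D^{-1/4}|c|\big).
\end{equation}
By \eqref{eq:Qupper}, \eqref{eq:close}, \eqref{eq:key} and $1/L\le\eta_{t-1}$,
\[
\|c\cdot f-c\cdot\tilde f\|_{\nu_t}\le e^{O(K^2)}\eta_{t-1}\|c\cdot f\|_2+D^{-1/4+o(1)}|c| .
\]
This proves (a), because $\eta_t=e^{K^3}\eta_{t-1}$ and $\eta_t\kappa_t=D^{-o(1)}$.

\medskip\noindent\emph{Step 5: proof of (b).} Our bounds on $\Sigma$ and $s_\sigma$ give $\|R^{-1}\|_{\mathrm{op}}\le8\cdot2^{K/2}L^4/\kappa_{t-1}$. Each coordinate of $R^{-1}(y-\bar y)$ is thus an affine polynomial in $y$ whose absolute coefficients sum to at most
\[
3\sqrt M\,\|R^{-1}\|_{\mathrm{op}}\le L^5/\kappa_{t-1}\le\kappa_{t-1}^{-6}.
\]
Since $P(y)=Q(R^{-1}(y-\bar y))$ and the monomials $y^\tau$ are distinct, we obtain $|c|\le[P]\le\kappa_{t-1}^{-6K}[Q]$. If $\E a\ge1/8$, then $\bar a\ge1/9$ by \eqref{eq:a}. Now \eqref{eq:key} yields
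\[
\|c\cdot f\|_2\ge\big(e^{-O(K^2)}\kappa_{t-1}^{6K}-D^{-1/4}\big)|c|\ge\kappa_{t-1}^{10K}|c|=\kappa_t|c| .\qedhere
\]
\end{proof}

\subsection{Choice of the Offsets}

To apply \eqref{eq:mixture} at the top level, we need offsets for which the weights are usually large.

\begin{lemma}\label{lem:offsets}
If $w$ belongs to an $N$-closed set $B$ and $N$ is large, then some choice of $\theta$ satisfies
\[
\sum_xp_{wx}\E a_h(\mathbf T_x)\ge d_w/4 .
\]
\end{lemma}

\begin{proof}
Choose $\theta$ uniformly at random. Let $e_t=\max_{x\in B}\E[1-a_t(\mathbf T_x)]$, where the expectation includes $\theta$, so that $e_0=0$. Fix $x\in B$ and $t\ge1$. We bound $1-a_t(\mathbf T_x)$ by the sum of the losses from its two factors.

The sums $S_\sigma$ do not depend on $\theta_t$. For each $\sigma$, at most two values of $\theta_t$ give $\chi(z_\sigma)<1$. Hence $\E[1-\prod_\sigma\chi(z_\sigma)]\le2M/L$.

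With probability at least $1-e^{-d_x/8}$ we have $m\ge d_x/2$. In that case
\[
1-\psi\Big(\frac{S_\bullet}{m+D}\Big)\le\frac4{d_x}\Big(D+\sum_{i=1}^m\big(1-a_{t-1}(T_i)\big)\Big).
\]
As $B$ is $N$-closed, the right side has mean at most $4e_{t-1}+8/D$.

These estimates give $e_t\le4e_{t-1}+3M/L$, so $e_h\le4^hM/L=o(1)$. The average over $\theta$ of the sum in the statement is thus at least $(1-1/D)(1-e_h)d_w$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:true}}

Fix $\theta$ as in Lemma~\ref{lem:offsets}, and take $A$ and $b_x$ from \eqref{eq:A} at level $h$. For the pair $(\mathbf T_w,\mathbf T'_w)$ we have $\bar m=2d_w\ge2D^2$ and, by \eqref{eq:mixture},
\[
\bar V=2A\succeq\tfrac18\kappa_h^2\bar m\,I\succeq2D^{-1/10}\bar m\,I .
\]
By Lemma~\ref{lem:V}, the first two conditions in \eqref{eq:test} and the approximation \eqref{eq:W} hold with probability $1-o(1)$. It remains to show that $|W|^2$ is small.

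Fix $c\in\R^M$ and a label $x$. Put $g_x=c\cdot f_h(\mathbf T_x)$ and $g'_x=c\cdot f_h(\mathbf T'_x)$. By Proposition~\ref{prop:poly}, there is a polynomial $\tilde g_x$ of degree at most $K$ with $\|g_x-\tilde g_x\|_2\le\eta_hb_x(c)$. Let $\tilde g'_x$ be the same polynomial in the second coordinates of the marks. Lemma~\ref{lem:stability} gives $\E[\tilde g_x\tilde g'_x]\ge\rho^K\|\tilde g_x\|_2^2$. Since $\|g_x\|_2\le b_x(c)$, Cauchy--Schwarz then gives
\[
\E[g_xg'_x]\ge\rho^K\|g_x\|_2^2-5\eta_hb_x(c)^2 .
\]
Sum over $x$, using $\rho p_{wx}\le q_{wx}\le p_{wx}$, \eqref{eq:mixture} and $\eta_h\le L^{-1/2}$. We obtain
\begin{equation}\label{eq:signal}
\sum_xq_{wx}\E[g_xg'_x]\ge\big(\rho^{K+1}-90\eta_h\big)c^\top Ac\ge\tfrac12\rho^{K+1}c^\top Ac .
\end{equation}

Write $W=\sum_x\xi_x$, where $\xi_x$ collects the contributions of the child labeled $x$ in both trees. These vectors are independent and have norm at most $1$. They are centered, because the two trees have the same law. By \eqref{eq:signal},
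\[
\Var(c\cdot Z)=2c^\top Ac-2\sum_xq_{wx}\E[g_xg'_x]\le\big(1-\tfrac12\rho^{K+1}\big)c^\top\bar Vc .
\]
Thus $\Cov W\preceq(1-\frac12\rho^{K+1})I$. It follows that
\[
\E|W|^2\le M-\tfrac12\rho^{K+1}M,\qquad
\Var\big(|W|^2\big)\le2\tr\big((\Cov W)^2\big)+\sum_x\E|\xi_x|^4\le3M .
\]
We now use $\rho>\sqrt\alpha$. By Lemma~\ref{lem:count}, $\frac12\rho^{K+1}M\ge3\sqrt M\log N$ for large $N$. Chebyshev's inequality gives $|W|^2\le M-2\sqrt M\log N$ with probability $1-o(1)$. By \eqref{eq:W}, the last condition in \eqref{eq:test} then holds as well. \qed

\section{Bounded Degrees}

When the degrees are bounded, one round of amplification is not enough, and we repeat it $O(\log\log n)$ times.

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
In this proof let $k=\lceil4/\eps\rceil$, $r=6k+1$ and $J=\lceil2\log\log n\rceil$. Fix a constant $N_0\ge3k$ beyond which Lemma~\ref{lem:fake} holds. The scales are the powers of two in $[N_0,16(\log n)^{1/\eps}]$, and all of them satisfy $p\le1/N$.

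At a given scale, say that two trees \emph{pass round $0$} if they are $N$-similar. They \emph{pass round $j+1$} if both roots have at most $N$ children and $r$ disjoint pairs of child subtrees pass round $j$. The algorithm lists $(u,v)$ if, at some scale, $\deg_G(u),\deg_H(v)\le N$ and $r$ disjoint pairs of branches at $u$ and $v$ pass round $J$. Dynamic programming over pairs of directed edges computes this list in polynomial time.

Apply Lemma~\ref{lem:coupling} with $\ell=J+3\log^*n+2$. Here $(16\Delta_+)^{2\ell}=n^{o(1)}$, so the coupling fails with probability $O(n^{-3})$.

\emph{Fake pairs.} Fix a scale, and let $\beta_j$ be the largest probability that two independent ideal trees pass round $j$. Then $\beta_0\le N^{-5}$ and $\beta_{j+1}\le(N^2\beta_j)^2$. Hence $N^4\beta_J\le N^{-2^J}\le n^{-4}$. Suppose that a fake pair is listed at this scale and its coupling succeeds. Then the ideal roots have at most $2N$ children each, and at least $r-6k=1$ pair of child subtrees passes round $J$. This has probability at most $4N^2\beta_J\le n^{-4}$. A union bound over pairs and scales proves the first assertion.

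\emph{True pairs.} Take the scale $N\in[8\Delta,16\Delta)$. Since $N\le16d^{1/\eps}$, the set $[n]$ is $N$-closed once $d_0$ is large. By Lemma~\ref{lem:true}, every pair $(\mathbf T_w,\mathbf T'_w)$ then passes round $0$ with probability at least $1/2$.

Suppose that the same holds for round $j$. The number of common children of the root whose subtrees pass round $j$ is a sum of independent Bernoulli variables with mean at least $\rho d/2\ge0.29d$. By Chernoff's bound, for large $d_0$, with probability at least $1-e^{-d/30}$ this number is at least $2r$ and both roots have at most $N-3k$ children. This proves the claim for round $j+1$. For $j=J$, the same estimate and the coupling show that $(w,w)$ is listed with probability at least $1-e^{-d/30}-O(n^{-3})$.
\end{proof}

\appendix
\section{Probabilistic Inequalities}

\begin{theorem}[Chernoff and Bernstein, see \cite{BLM}]
Let $X$ be a sum of independent variables with values in $[0,1]$, and let $\mu=\E X$. The quantity $e^{-\mu}(e\mu/t)^t$ bounds $\PP[X\ge t]$ for $t\ge\mu$, and it bounds $\PP[X\le t]$ for $0<t\le\mu$. In particular, $\PP[X\le\mu/2]\le e^{-\mu/8}$.

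If $X$ is a sum of independent centered variables bounded by $b$ in absolute value, then
\[
\PP[|X|\ge t]\le2\exp\Big(-\frac{t^2}{2\Var X+2bt/3}\Big).
\]
\end{theorem}

\begin{theorem}[Rosenthal's inequality, see \cite{JSZ}]
There is an absolute constant $C$ such that, for all $q\ge2$ and independent centered variables $X_i$,
\[
\Big\|\sum_iX_i\Big\|_q\le Cq\bigg(\Big(\sum_i\E X_i^2\Big)^{1/2}+\Big(\sum_i\E|X_i|^q\Big)^{1/q}\bigg).
\]
\end{theorem}

We also use two elementary facts about polynomials.

\begin{lemma}\label{lem:stability}
Let $(X_e,X'_e)$ be independent pairs of Bernoulli variables. Suppose that the two variables in each pair have the same mean and, unless they are constant, correlation at least $\rho\in[0,1]$. Then every polynomial $g$ of degree at most $K$ satisfies $\E[g(X)g(X')]\ge\rho^K\E[g(X)^2]$.
\end{lemma}

\begin{proof}
Expand $g$ in the orthonormal basis of products of standardized nonconstant variables. If $\rho_e$ denotes the correlation of the pair $e$, then $\E[g(X)g(X')]=\sum_{|E|\le K}\hat g(E)^2\prod_{e\in E}\rho_e$.
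\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $\zeta\in\R^m$ have identity covariance and be a sum of independent centered vectors whose coordinates are bounded by $\delta\le1$ in absolute value. For $K\ge1$, every polynomial $Q$ of degree at most $K$ satisfies
\[
\E[Q(\zeta)^2]\ge\Big(\big(K(m+1)\big)^{-2K}-(2K)^{6K}\delta\Big)[Q]^2 .
\]
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector. The expansion of $Q$ in orthonormal Hermite polynomials has at most $(m+1)^K$ terms. The absolute coefficients of each of these Hermite polynomials sum to at most $K^K$. Hence $[Q]\le(K(m+1))^K\|Q(g)\|_2$.

A joint cumulant of order $k\ge3$ of one summand $X$ is a sum over at most $k^k$ partitions without singletons, with coefficients of size at most $k^k$. Each product of moments in this sum is at most $\delta^{k-2}\E|X_aX_b|$ in absolute value, where $a,b$ are two indices from one block. Sum over the summands and use Cauchy--Schwarz. This shows that the cumulants of $\zeta$ of order $k\ge3$ are bounded by $k^{2k}\delta$.

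The first two cumulants of $\zeta$ and $g$ agree. By the moment--cumulant formula, their moments of order at most $2K$ differ by at most $(2K)^{6K}\delta$. Therefore $|\E Q(\zeta)^2-\E Q(g)^2|\le(2K)^{6K}\delta[Q]^2$.
\end{proof}

\section{Coupling with Ideal Trees}\label{app:coupling}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Explore the union graph $G\cup H$ breadth-first. Initially the vertices of $U$ are discovered, at depth $0$. We process the discovered vertices of depth at most $\ell-1$ in order of depth. Each discovered vertex corresponds to the ideal vertex given by its path in the exploration forest.

When a vertex $w$ is processed, we assign marks to the ideal edges below it. For a label $x$ that has not been processed, we use the true value $(G_{wx},H_{wx})$. For a label that has been processed, we use a fresh independent copy. Suppose that the mark is nonzero. If $x$ is undiscovered, it becomes a child of $w$ in the forest. Otherwise we record a \emph{collision} with endpoints $w$ and $x$. All marks left unassigned at the end are sampled independently.

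Each true value is revealed at most once. So, given the past, each mark has the required law, and we obtain independent pairs of ideal trees.

By Chernoff's bound, all degrees in $G\cup H$ are at most $16\Delta_+$ with probability at least $1-2n^{-7}$. On this event, at most $n_0=4(16\Delta_+)^\ell$ vertices are discovered, so at most $n_0^2$ marks can cause collisions. Each does so with conditional probability at most $2p$. The probability that $k$ of the first $n_0^2$ such marks cause collisions is at most
\[
(2pn_0^2)^k=\big(32p(16\Delta_+)^{2\ell}\big)^k .
\]

Suppose that there are fewer than $k$ collisions, and fix $u\in U$. Call a label $w$ exceptional if there is a collision with endpoints $u$ and $w$, or if $w$ is a child of $u$ whose subtree in the forest contains an endpoint of a collision. There are at most $3k$ exceptional labels.

Every edge of $G\cup H$ at a processed vertex is either a forest edge or a collision, and so is every nonzero mark assigned during the exploration. For a label $w$ that is not exceptional, the true and ideal marks at $(u,w)$ therefore agree. If they are nonzero, each processed vertex in the subtree of $w$ has as its true neighbors exactly its parent and its ideal children, with the same marks. Hence the branches agree for $\ell-1$ generations.
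\end{proof}

\end{document}
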